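\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of ONL for projections]{A short proof of operator norm localization for equi-approximable projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga, Farah, and Vignati showed that two conditions on ghost projections, which arose in the rigidity theory of uniform Roe algebras, amount to the operator norm localization property (ONL) for finite-rank and for rank-one projections, respectively. We give a short proof of both theorems, whose only tool is the continuous functional calculus. It handles any prescribed set of ranks, and it shows that the equivalence of ONL with the absence of block ghost projections does not require metrizability. By a separate argument, we also prove that the two conditions coincide.
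\end{abstract}
\maketitle

\section{Introduction}\label{S.Intro}

The uniform Roe algebra $\cstu(X)$ of a uniformly locally finite metric space $X$ is the norm closure of the finite propagation operators on $\ell_2(X)$ (definitions are collected in \S\ref{S.Prelim}). By \cite[Theorem 1.2]{BBFKVW}, it determines $X$ up to coarse equivalence. This had been proved earlier under property A in \cite{SW}, and then under weaker hypotheses, which forbid certain ghost projections, in \cite{BF} and \cite{LSZ}. Those hypotheses are the subject of this note.

To state them, write $\chi_A$ for the projection onto $\ell_2(A)$, where $A\subseteq X$. A projection $p$ is a \emph{block projection} if $p=\sum_n\chi_{X_n}p\chi_{X_n}$ for some disjoint finite sets $X_n$, and it is \emph{block-rank-one} if every term of this infinite sum has rank one. A subspace $X'\subseteq X$ is \emph{sparse} if it has a partition into finite sets $X_n$ such that $d(X_n,X_m)\to\infty$ when $n\neq m$ and $n+m\to\infty$. The hypotheses of \cite{BF} and \cite{LSZ} are, respectively:
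\begin{enumerate}
\item[(I)] For every sparse $X'\subseteq X$, each ghost projection in $\cstu(X')$ is compact.
\item[(II)] No block-rank-one projection in $\cstu(X)$ is a ghost.
\end{enumerate}

Property A is equivalent both to the compactness of all ghost operators \cite{RW} and to the operator norm localization property of \cite{CTWY} (see \cite{Sako}). Braga, Farah, and Vignati \cite{BFV} found the forms of localization which correspond in the same way to (I) and (II).

\begin{definition}\label{D.ONL}
A family $\cP\subseteq\cstu(X)$ is \emph{equi-approximable} if, given $\eps>0$, there is $r>0$ such that each member of $\cP$ lies within $\eps$ of an operator of propagation at most $r$. The space $X$ has \emph{ONL for} a class of projections if, given $\eps>0$ and an equi-approximable family $\cP$ from that class, there is $s>0$ such that each $p\in\cP$ satisfies $\|p\xi\|\geq(1-\eps)\|p\|$ for some unit vector $\xi$ whose support has diameter at most $s$.
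\end{definition}

Their main results read as follows.

\begin{theorem}[{\cite[Theorem 1.3]{BFV}}]\label{T.Finite}
For a uniformly locally finite metric space $X$, these conditions are equivalent:
\begin{enumerate}
\item Every block ghost projection in $\cstu(X)$ is compact.
\item $X$ satisfies \textup{(I)}.
\item $X$ has ONL for finite-rank projections.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{BFV}}]\label{T.One}
A uniformly locally finite metric space satisfies \textup{(II)} if and only if it has ONL for rank-one projections.
\end{theorem}

We prove both from the definitions in \S\ref{S.Main}. Theorem \ref{T.Main} there also contains their versions for coarse spaces, \cite[Theorems 3.1 and 3.2]{BFV}, together with the converse implications which were obtained in \cite{BFV} only for metrizable spaces.

\subsection{Comparison with the original proof}
We keep two ideas from \cite{BFV}, which appear there in Lemmas 3.4 and 3.5. One is to detect localization through the number $\sup_x\|p\delta_x\|$. The other is to manufacture a ghost by cutting projections down to disjoint finite sets and applying functional calculus; related constructions occur in \cite{RW} and \cite[\S6]{BF}. The original proof also rests on three outside results, and we need none of them.

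The first, and the source of localization in \cite{BFV}, is \cite[Lemma 5.4]{BBFKVW}. That lemma was inspired by Sako's work and is proved by studying powers of an approximant $b$ of $p$. Our main observation is that a single column of $b$ already does the job: the vector $b\delta_x$ has bounded support, and it is close to $p\delta_x$, which lies in the range of $p$.

The second is the Baire category argument of \cite[Lemma 4.9]{BF}. It can be omitted because the blocks of an operator are approximated by the blocks of its approximants.

The third is the lifting of projections from a quotient of a product of matrix algebras, used for sparse subspaces. We replace it, as well as the perturbation argument with summable errors in \cite[Lemma 3.5]{BFV}, by one rounding lemma with the fixed tolerance $1/3$. No quotient algebra appears.

\subsection{A word on (I) versus (II)}
Whether (II) implies (I) was left open in \cite[\S6]{BFV}. The question is also raised in the introduction of \cite{LSZ} and recalled in the recent preprint \cite{Zhang}, where (II) is the hypothesis of an embedding theorem. We answer it in \S\ref{S.Rank}. That section plays no part in the proofs of Theorems \ref{T.Finite} and \ref{T.One}.

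\begin{theorem}\label{T.Equal}
Conditions \textup{(I)} and \textup{(II)} are equivalent for every uniformly locally finite metric space.
\end{theorem}

By \cite[Corollary C]{LSZ}, condition (II) holds exactly when no sparse subspace of $X$ consists of ghostly measured asymptotic expanders. Hence the conditions in Theorem \ref{T.Finite} have this geometric description too.

\section{Preliminaries}\label{S.Prelim}

\subsection{Coarse spaces and their algebras}
A \emph{coarse space} is a set $X$ with a family $\cE$ of subsets of $X\times X$ which contains the diagonal and is closed under subsets, finite unions, inverses, and compositions. For a metric space, $\cE$ consists of the sets on which the metric is bounded. Given $E\in\cE$ and $x\in X$, put
\[
E_x=\{y\in X\mid (y,x)\in E\}\quad\text{and}\quad N_E=\sup_{x\in X}|E_x|.
\]
The space is \emph{uniformly locally finite} (\emph{u.l.f.}) if $N_E<\infty$ for all $E\in\cE$.

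Let $(\delta_x)_{x\in X}$ be the standard basis of $\ell_2(X)$. An operator $a\in\cB(\ell_2(X))$ has entries $a_{y,x}=\langle a\delta_x,\delta_y\rangle$ and support $\supp(a)=\{(y,x)\mid a_{y,x}\neq0\}$. In a metric space, its \emph{propagation} is the supremum of the metric on $\supp(a)$. The \cstar-algebra $\cstu(X)$ is the norm closure of the operators whose support belongs to $\cE$. For $X'\subseteq X$, we identify $\cstu(X')$ with $\chi_{X'}\cstu(X)\chi_{X'}$. Infinite sums of operators are taken in the strong operator topology, and $\N=\{1,2,\ldots\}$.

\subsection{Ghosts, blocks, and localization}
An operator $a$ is a \emph{ghost} if, for each $\eps>0$, we have $|a_{y,x}|\leq\eps$ whenever both $x$ and $y$ avoid a suitable finite set. If $a\geq0$, then $|a_{y,x}|^2\leq a_{x,x}a_{y,y}$, so $a$ is a ghost if and only if its diagonal vanishes at infinity. For a projection $p$ we have $p_{x,x}=\|p\delta_x\|^2$, and we set
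\[
m(p)=\sup_{x\in X}\|p\delta_x\|.
\]
By the triangle inequality,
\begin{equation}\label{E.Finite}
\|p\chi_A\|\leq|A|\,m(p)\quad\text{for all finite }A\subseteq X.
\end{equation}

Given $R\subseteq\N$, an \emph{$R$-block projection} is a block projection with infinitely many blocks $\chi_{X_n}p\chi_{X_n}$, all having rank in $R$. Thus $\{1\}$-block means block-rank-one. Since zero blocks may be discarded, the $\N$-block projections are exactly the noncompact block projections.

In a coarse space, a family $\cP$ is \emph{equi-approximable} if for each $\eps>0$ there is $E\in\cE$ such that each member of $\cP$ lies within $\eps$ of an operator supported in $E$. A family $\cP$ of projections is \emph{localized} if for each $\eps\in(0,1)$ there is $W\in\cE$ such that each $p\in\cP$ satisfies $\|p\chi_A\|\geq(1-\eps)\|p\|$ for some $A$ with $A\times A\subseteq W$. \emph{ONL for} a class of projections means that all equi-approximable families from the class are localized. Such sets $A$ have at most $N_W$ points, so the norm of $p\chi_A$ is attained, and for metric spaces we recover Definition \ref{D.ONL}. The zero projection is irrelevant to ONL.

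\section{ONL and block ghost projections}\label{S.Main}

Theorems \ref{T.Finite} and \ref{T.One} are the cases $R=\N$ and $R=\{1\}$ of the next statement.

\begin{theorem}\label{T.Main}
Let $(X,\cE)$ be a u.l.f.\ coarse space and $R\subseteq\N$. Then \eqref{I.Block} and \eqref{I.ONL} below are equivalent.
\begin{enumerate}
\item\label{I.Block} $\cstu(X)$ contains no ghost $R$-block projection.
\item\label{I.ONL} $X$ has ONL for projections with rank in $R$.
\end{enumerate}
If $X$ is a metric space, they are equivalent to \eqref{I.SparseBlock} and, when $R=\N$, to \eqref{I.Sparse}.
\begin{enumerate}\setcounter{enumi}{2}
\item\label{I.SparseBlock} For no sparse $X'\subseteq X$ does $\cstu(X')$ contain a ghost $R$-block projection.
\item\label{I.Sparse} $X$ satisfies \textup{(I)}.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first contains the observation about columns mentioned in the introduction.

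\begin{lemma}\label{L.Column}
An equi-approximable family $\cP$ of nonzero projections is localized if and only if $\inf_{p\in\cP}m(p)>0$.
\end{lemma}

\begin{proof}
Suppose that $m(p)>2\gamma>0$ for all $p\in\cP$, and let $\eps\in(0,1)$. Choose $E\in\cE$ witnessing equi-approximability for the error $\eps\gamma$. Given $p\in\cP$, take $b$ supported in $E$ with $\|p-b\|\leq\eps\gamma$, and $x$ with $\|p\delta_x\|>2\gamma$. The vector $\xi=b\delta_x$ is within $\eps\gamma$ of $p\delta_x$. Hence $\|\xi\|>\gamma$, and the distance from $\xi$ to the range of $p$ is at most $\eps\|\xi\|$. It follows that $\|p\xi\|\geq(1-\eps)\|\xi\|$. As $\xi$ is supported in $E_x$ and $E_x\times E_x\subseteq E\circ E^{-1}$, the set $W=E\circ E^{-1}$ works.

Conversely, if $W$ witnesses localization for $\eps=1/2$, then \eqref{E.Finite} gives $1/2\leq N_W\,m(p)$ for all $p\in\cP$.
\end{proof}

Let $f\colon[0,\infty)\to[0,1]$ be the continuous function which is $0$ on $[0,1/3]$, is $1$ on $[2/3,\infty)$, and is affine in between.

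\begin{lemma}\label{L.Round}
The function $f$ has the following properties.
\begin{enumerate}
\item[(a)] If a positive operator $a$ is within $1/3$ of a projection $p$, then $f(a)$ is a projection of the same rank as $p$.
\item[(b)] Let $(p_n)_n$ be an equi-approximable sequence of projections, let $(X_n)_n$ be disjoint finite sets, and put $a_n=\chi_{X_n}p_n\chi_{X_n}$. If $a=\sum_na_n$ is a ghost, then $f(a)=\sum_nf(a_n)$ is a ghost in $\cstu(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The spectrum of $a$ lies within $1/3$ of $\{0,1\}$, so $f(a)$ is a projection and $\|f(a)-a\|\leq1/3$. Thus $\|f(a)-p\|<1$. Each of these two projections is therefore injective on the range of the other, and their ranks agree.

(b) If each $b_n$ is supported in $E$ and within $\eps$ of $p_n$, then $\sum_n\chi_{X_n}b_n\chi_{X_n}$ is supported in $E$ and within $\eps$ of $a$. So $a$, and hence $f(a)$, belongs to $\cstu(X)$. Functional calculus acts block by block, as $f(0)=0$. Finally, $0\leq f(a)\leq2a$, so the diagonal of $f(a)$ vanishes at infinity.
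\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Main}]
\eqref{I.ONL}$\Rightarrow$\eqref{I.Block}: Suppose that $p\in\cstu(X)$ is a ghost $R$-block projection, with blocks $p_n=\chi_{X_n}p\chi_{X_n}$. Compressing the approximants of $p$ by $\chi_{X_n}$ shows that $(p_n)_n$ is equi-approximable. As $p$ is a ghost and the sets $X_n$ are disjoint, $m(p_n)\to0$. By Lemma \ref{L.Column}, \eqref{I.ONL} fails.

\eqref{I.Block}$\Rightarrow$\eqref{I.ONL} and \eqref{I.SparseBlock}$\Rightarrow$\eqref{I.ONL}: If \eqref{I.ONL} fails, Lemma \ref{L.Column} gives an equi-approximable family $\cP$ of projections with ranks in $R$ such that $\inf_{p\in\cP}m(p)=0$. We choose $p_n\in\cP$ and finite sets $X_n$ recursively. At stage $n$, let $F$ be the finite set $\bigcup_{k<n}X_k$ or, in the metric case, its closed $n$-neighborhood. By \eqref{E.Finite}, some $p_n\in\cP$ has $m(p_n)\leq1/n$ and $\|p_n\chi_F\|<1/6$. Since $p_n$ has finite rank, a large enough finite set $X_n\subseteq X\setminus F$ satisfies $\|p_n(1-\chi_{X_n})\|\leq1/6$. Then $a_n=\chi_{X_n}p_n\chi_{X_n}$ is within $1/3$ of $p_n$.

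The diagonal of $a=\sum_na_n$ is at most $1/n^2$ on $X_n$ and is zero off $X'=\bigsqcup_nX_n$, so $a$ is a ghost. By Lemma \ref{L.Round}, with (a) applied to each $a_n$, the operator $f(a)$ is a ghost $R$-block projection in $\cstu(X')\subseteq\cstu(X)$. In the metric case $X'$ is sparse. So \eqref{I.Block} and \eqref{I.SparseBlock} fail.

The implications \eqref{I.Block}$\Rightarrow$\eqref{I.SparseBlock} and \eqref{I.Sparse}$\Rightarrow$\eqref{I.SparseBlock} are immediate.

\eqref{I.Block}$\Rightarrow$\eqref{I.Sparse}, for $R=\N$: Suppose that $X'=\bigsqcup_nX_n$ is sparse and that $p\in\cstu(X')$ is a ghost projection of infinite rank. Take $b\in\cstu(X')$ of finite propagation with $\|p-b\|\leq1/6$. By sparseness, after merging finitely many of the sets $X_n$ into one, we have $b=\sum_n\chi_{X_n}b\chi_{X_n}$. Then $a=\sum_n\chi_{X_n}p\chi_{X_n}$ is within $1/6$ of $b$, hence within $1/3$ of $p$. It has the same diagonal as $p$, so it is a ghost. By Lemma \ref{L.Round}, with $p_n=p$ in (b) and with (a) applied to $a$, the operator $f(a)\in\cstu(X)$ is a block ghost projection of infinite rank. So \eqref{I.Block} fails.
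\end{proof}

\section{(I) and (II) are equivalent}\label{S.Rank}

We deduce Theorem \ref{T.Equal} from the following result. It settles a variant of \cite[Question 6.1]{BFV}, in which the projections have finite rank and equi-approximability takes the place of a condition on their sums.

\begin{theorem}\label{T.Sub}
Let $(X,\cE)$ be a u.l.f.\ coarse space and let $\cP$ be an equi-approximable family of nonzero finite-rank projections. Then there are rank-one projections $q_p\leq p$ such that $(q_p)_{p\in\cP}$ is equi-approximable.
\end{theorem}

The idea is to pick a vector in the range of $p$ which is as concentrated as possible. The second variation at that vector produces a diagonal operator whose compression by $p$ has a uniform spectral gap. Minimizing a surrogate for the size of the support over the sphere of a subspace is a familiar device in sparse recovery (see, e.g., \cite{QSW}), and reading off a spectral inequality from a second variation is classical.

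\begin{proof}
Choose $E\in\cE$ witnessing equi-approximability for the error $1/8$, and put $N=N_E$ and $c=1/(40N)$. Fix $p\in\cP$ and let $S$ be the unit sphere of its range. For $s>0$, $t\geq0$, and $\zeta\in S$, define
\[
\psi_s(t)=s\log(1+t/s)\quad\text{and}\quad G_s(\zeta)=\sum_{x\in X}\psi_s(|\zeta(x)|^2).
\]
The elementary bounds $y/(1+y)\leq\log(1+y)\leq\min\{y,\sqrt y\}$ give
\begin{equation}\label{E.Psi}
\frac{st}{s+t}\leq\psi_s(t)\leq\min\{t,\sqrt{st}\}.
\end{equation}
The terms of $G_s(\zeta)$ are bounded by the numbers $\|p\delta_x\|^2$, whose sum is $\rank p$. Thus $G_s(\zeta)$ is jointly continuous in $(s,\zeta)$ and tends to $0$ as $s\to0$. Also, $G_1\geq1/2$ on $S$ by \eqref{E.Psi}. As $S$ is compact, $\min_SG_s$ is continuous in $s$, so we can fix $s$ with $\min_SG_s=1/2$. Let $\xi\in S$ attain this minimum, and put
\[
u(x)=|\xi(x)|^2,\qquad w(x)=\frac{s}{s+u(x)},\qquad\lambda=\sum_Xuw.
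\]
Then $0<w\leq1$, and $\lambda\leq G_s(\xi)=1/2$ by \eqref{E.Psi}.

\begin{claim}\label{C.First}
We have $\sum_Xw^2|\xi|^2\leq\lambda-c$.
\end{claim}

\begin{proof}
Let $A=\{x\mid u(x)>9Ns\}$ and $\alpha=\sum_Au$. We first show that $\alpha<1/4$. Suppose otherwise. The set $B=\bigcup_{x\in A}E_x$ has at most $N|A|\leq1/(9s)$ points. The vector $v=p\chi_A\xi$ satisfies $\|v\|\geq\langle v,\xi\rangle=\alpha$, and $\|\chi_{X\setminus B}v\|\leq\sqrt\alpha/8$ by the choice of $E$. So $\zeta=v/\|v\|\in S$ has $\|\chi_{X\setminus B}\zeta\|\leq1/4$. By \eqref{E.Psi} and the Cauchy--Schwarz inequality,
\[
G_s(\zeta)\leq\sum_{X\setminus B}|\zeta|^2+\sqrt s\sum_B|\zeta|\leq\frac1{16}+\sqrt{s|B|}\leq\frac1{16}+\frac13<\frac12,
\]
which contradicts the choice of $s$.

Off $A$ we have $w\geq1/(10N)$. Therefore
\[
\lambda-\sum_Xuw^2=\sum_Xuw(1-w)\geq\frac1{10N}\sum_{X\setminus A}u(1-w)\geq\frac{1-\lambda-\alpha}{10N}\geq c.\qedhere
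\]
\end{proof}

\begin{claim}\label{C.Second}
If $\eta\in S$ is orthogonal to $\xi$, then $\sum_Xw^2|\eta|^2\geq\lambda$.
\end{claim}

\begin{proof}
For $\tau\in(0,1)$ and $\theta\in\{\pm1,\pm i\}$, the vector $\zeta_\theta=\sqrt{1-\tau^2}\,\xi+\tau\theta\eta$ lies in $S$, and $|\zeta_\theta|^2=u+h_\theta$, where
\[
h_\theta=\tau^2(|\eta|^2-u)+2\tau\sqrt{1-\tau^2}\,\operatorname{Re}(\theta\bar\xi\eta).
\]
Note that $\sum_X|h_\theta|\leq4\tau$. The average of $h_\theta$ over the four values of $\theta$ is $\tau^2(|\eta|^2-u)$. The average of $h_\theta^2$ is $2\tau^2u|\eta|^2$, up to an error of $\ell_1$-norm $O(\tau^4)$. Moreover, $\psi_s'(u)=w$ and $u\psi_s''(u)=-w(1-w)$, while $\psi_s''$ and $\psi_s'''$ are bounded on $[0,\infty)$. By the minimality of $\xi$ and Taylor's theorem,
\begin{align*}
0\leq\frac14\sum_\theta G_s(\zeta_\theta)-G_s(\xi)
&=\tau^2\sum_X\Big(w(|\eta|^2-u)-w(1-w)|\eta|^2\Big)+O(\tau^3)\\
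&=\tau^2\Big(\sum_Xw^2|\eta|^2-\lambda\Big)+O(\tau^3).
\end{align*}
Divide by $\tau^2$ and let $\tau\to0$.
\end{proof}

Regard $w$ as a diagonal operator, and consider the positive finite-rank contraction $a=p(1-w^2)p$. By Claim \ref{C.First}, its largest eigenvalue $\mu$ satisfies $\mu\geq1-\lambda+c\geq1/2$. By Claim \ref{C.Second} and the min-max principle, its other eigenvalues, counted with multiplicity, are at most $1-\lambda\leq\mu-c\leq(1-c)\mu$. So the spectral projection $q_p$ of $a$ at $\mu$ has rank one, lies below $p$, and satisfies
\begin{equation}\label{E.Power}
\|q_p-(a/\mu)^k\|\leq(1-c)^k\quad\text{for all }k\in\N.
\end{equation}
The operator $(a/\mu)^k$ is a product of $2k$ copies of $p$ and $k$ diagonal operators of norm at most $2$. Replacing $p$ by its approximants shows that, for fixed $k$, these products form an equi-approximable family as $p$ ranges over $\cP$. Since $c$ does not depend on $p$, \eqref{E.Power} shows that $(q_p)_{p\in\cP}$ is equi-approximable.
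\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Equal}]
By Theorems \ref{T.Finite} and \ref{T.One}, it is enough to show that ONL for rank-one projections implies ONL for finite-rank projections. Let $\cP$ be an equi-approximable family of nonzero finite-rank projections, and take $(q_p)_{p\in\cP}$ from Theorem \ref{T.Sub}. This family is localized by hypothesis. Since $\|p\chi_A\|\geq\|q_p\chi_A\|$ for all $A\subseteq X$, so is $\cP$.
\end{proof}

\end{document}
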